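\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ip}[1]{\langle #1\rangle}

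\title[Amplified $C^*$-correspondences]{Amplified $C^*$-correspondences: reconstruction and classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Eilers--Ruiz--Sims reconstruction theorem from amplified graphs to amplified correspondences over arbitrary separable $C^*$-algebras. The gauge action on the Cuntz--Pimsner algebra remembers the coefficient algebra and the weak equivalence class of the correspondence, and nothing else. We also classify these actions up to Morita equivalence, and show that ordered equivariant $K_0$ is a complete invariant when the coefficients are AF.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how much of an amplified $C^*$-correspondence can be recovered from its gauge action. We call a correspondence $X$ over $A$ \emph{amplified} if the coefficients $a\mapsto\ip{\xi_i,a\xi_j}$ of any finite family of vectors can be approximated by those of vectors that are almost orthogonal to a prescribed finite set (Definition~\ref{dfn:amp}). Every correspondence of infinite multiplicity is amplified, and the correspondence of a graph is amplified exactly when the graph is. For amplified $X$, the Cuntz--Pimsner algebra $\Oo_X$ equals the Toeplitz algebra $\Tt_X$.

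Eilers, Ruiz and Sims \cite{ERS} proved that a countable amplified graph $E$ is determined by the ordered $\ZZ[x,x^{-1}]$-module $K_0^\TT(C^*(E))$, or equivalently by the graded $K_0$-group of its Leavitt path algebra. This confirmed a case of Hazrat's graded classification conjecture. That conjecture has since been established for graphs with disjoint cycles under finiteness hypotheses \cite{Vas}, and disproved for Leavitt path algebras in general \cite{BD}. Other reconstruction theorems recover a graph \cite{BLRS,BT,DEG}, or the bimodule of a compact topological graph \cite{FNS}, from the gauge action on its Toeplitz algebra \emph{together with the coefficient subalgebra}. As in \cite{ERS}, we do not assume that any subalgebra is preserved.

Two correspondences are \emph{weakly equivalent} if the coefficients of each are limits of sums of coefficients of the other. A \emph{weak isomorphism} $(A,X)\to(B,Y)$ is an isomorphism $A\to B$ under which $X$ becomes weakly equivalent to $Y$. For an ideal $J$ of $A$, let $X_*(J)$ be the ideal $\overline{\operatorname{span}}\ip{X,JX}$.

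\begin{theoremintro}\label{thmA}
Let $X$ and $Y$ be separable amplified correspondences over separable $C^*$-algebras $A$ and $B$. The following are equivalent:
\begin{enumerate}
\item $(A,X)$ and $(B,Y)$ are weakly isomorphic;
\item $(\Tt_X,\gamma)\cong(\Tt_Y,\gamma)$.
\end{enumerate}
If $A$ and $B$ are nuclear, these are also equivalent to:
\begin{enumerate}
\item[(3)] some isomorphism $A\to B$ intertwines $X_*$ and $Y_*$.
\end{enumerate}
\end{theoremintro}

The invariant of \cite{ERS} depends only on the Morita equivalence class of the gauge action, and in general that class does not determine $A$, even stably. One can move part of the coefficient algebra into the correspondence, and part of the correspondence into the coefficient algebra. We call this explicit move a \emph{shear} (Definition~\ref{dfn:shear}). It is the only ambiguity.

\begin{theoremintro}\label{thmB}
For $(A,X)$ and $(B,Y)$ as in Theorem~\ref{thmA}, the following are equivalent:
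\begin{enumerate}
\item $(A,X)$ and $(B,Y)$ differ by a shear;
\item $(\Tt_X,\gamma)$ and $(\Tt_Y,\gamma)$ are equivariantly Morita equivalent.
\end{enumerate}
If $A$ and $B$ are AF, these are also equivalent to:
\begin{enumerate}
\item[(3)] $K_0^\TT(\Tt_X)\cong K_0^\TT(\Tt_Y)$ as ordered $\ZZ[x,x^{-1}]$-modules.
\end{enumerate}
If all primitive ideals of $A$ and of $B$ are maximal, then \textup{(1)} holds if and only if $(A\otimes\Kk,X\otimes\Kk)$ and $(B\otimes\Kk,Y\otimes\Kk)$ are weakly isomorphic.
\end{theoremintro}

The main theorem of \cite{ERS} is the case $A=c_0(E^0)$, $B=c_0(F^0)$ (Remark~\ref{rmk:graphs}). More generally, the gauge action of an amplified topological graph is classified, up to either isomorphism or Morita equivalence, by the vertex space and the map $U\mapsto r(s^{-1}(U))$ on its open sets (Remark~\ref{rmk:top}). Remarks \ref{rmk:top} and~\ref{rmk:sharp} show that weak equivalence cannot be improved to isomorphism, and that amplification, nuclearity and the condition on primitive ideals are each needed where they appear.

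We prove Theorem~\ref{thmA} in Section~\ref{sec:iso}. The main step is an absorption theorem $\Tt_X\cong\Tt_{X\oplus Y}$, which needs no nuclearity or $K$-theory. It rests on an explicit slow rotation, in the spirit of Berg's technique \cite{Berg}, which takes the place of the Rokhlin property in \cite{Ror93}. It is completed by the usual one-sided intertwining \cite[Proposition~2.3.5]{Ror}. See \cite{HP} for a related isomorphism theorem for free products, and \cite{Has,GJKPR} for weak containment of correspondences.

We prove Theorem~\ref{thmB} in Section~\ref{sec:morita}. Following \cite{ERS}, we study the position of a distinguished ideal in the crossed product by $\TT$; its translates form the filtration used by Kumjian \cite{Kum}. Unlike for graphs, this ideal is not determined up to translation on components, and the work lies in comparing two such ideals.

\section{Gauge-equivariant classification of amplified correspondences}\label{sec:iso}

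Coefficient algebras and correspondences are separable. Left actions are nondegenerate but need not be injective, and the zero correspondence is allowed. Ideals are closed and two-sided, $\widetilde A$ is the unitisation of $A$, $\Kk=\Kk(\ell^2)$, and $X^\infty=X\oplus X\oplus\cdots$.

We refer to \cite{Kat} for the following. A \emph{representation} of $X$ in a $C^*$-algebra $D$ consists of a homomorphism $\rho\colon A\to D$ and a linear map $t\colon X\to D$ with $t(a\xi)=\rho(a)t(\xi)$ and $t(\xi)^*t(\eta)=\rho(\ip{\xi,\eta})$. We write $t(\xi_1\otimes\dots\otimes\xi_j)=t(\xi_1)\cdots t(\xi_j)$, and $t=\rho$ on $X^{\otimes0}=A$. The universal representation generates $\Tt_X\supseteq A$, which is the closed span of the \emph{monomials} $t(x)t(y)^*$, for elementary tensors $x,y$. It acts faithfully on $\Ff(X)=\bigoplus_{j\ge0}X^{\otimes j}$. Compression to the summand $A$ is a conditional expectation $\EE\colon\Tt_X\to A$, which kills the monomials in which $x$ or $y$ has positive length. The Fock representation shows that $\Tt_X\subseteq\Tt_{X\oplus Y}$ and $\Tt_X\otimes\Kk=\Tt_{X\otimes\Kk}$. There is a homomorphism $\psi\colon\Kk(X)\to\Tt_X$ with $\psi(\theta_{\xi,\eta})=t(\xi)t(\eta)^*$. The gauge action $\gamma$ fixes $A$ and satisfies $\gamma_z(t(\xi))=zt(\xi)$.

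\begin{dfn}\label{dfn:amp}
Let $X,Y$ be correspondences over $A$. Write $Y\ll X$ if for all $\eta_1,\dots,\eta_n\in Y$, all finite $S\subseteq A$ and $R\subseteq X$, and all $\varepsilon>0$, there are $\xi_1,\dots,\xi_n\in X$ with
\begin{equation}\label{eq:amp}
\|\ip{\xi_i,a\xi_j}-\ip{\eta_i,a\eta_j}\|<\varepsilon
\quad\text{and}\quad\|\ip{\zeta,\xi_i}\|<\varepsilon
\end{equation}
for all $i,j$, all $a\in S$ and all $\zeta\in R$. We call $X$ \emph{amplified} if $X\ll X$. We say that $Y$ is \emph{weakly contained} in $X$, written $Y\prec X$, if $Y\ll X^\infty$. \emph{Weak equivalence} is mutual weak containment. A \emph{stable weak isomorphism} is a weak isomorphism $(A\otimes\Kk,X\otimes\Kk)\to(B\otimes\Kk,Y\otimes\Kk)$.
\end{dfn}

For $\prec$, the second inequality in \eqref{eq:amp} can always be arranged by moving to distant summands. So $X^\infty$ is amplified and weakly equivalent to $X$. Both $\ll$ and $\prec$ are transitive.

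\begin{lem}\label{lem:basic}
\begin{enumerate}
\item In Definition~\ref{dfn:amp} one may allow $S\subseteq\widetilde A$, and take the $\eta_i$ and $R$ from sets with dense span.
\item If $X$ is amplified and $Y\prec X$, then $Y\ll X$.
\item Direct sums of amplified correspondences are amplified. If $X$ is amplified, so are $X\otimes\Kk$ and $M\otimes_AX\otimes_AN$, for any $B$--$A$ correspondence $M$ and $A$--$B$ correspondence $N$. Tensoring on either side preserves $\prec$.
\item If $X$ is amplified, then $\Oo_X=\Tt_X$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose a positive contraction $e\in A$ with $e\eta_i$ close to $\eta_i$. Apply the definition to $eSe$ and $eR$, and replace $\xi_i$ by $e\xi_i$. Taking $1\in S$ controls $\|\xi_i\|$, and the second assertion follows.

(2) It suffices to show that $X^\infty\ll X$. Given $\eta_i=(\eta_i^1,\dots,\eta_i^m,0,\dots)$, choose approximants $(\xi^l_i)_i$ for $(\eta^l_i)_i$ successively, each time adding to $R$ the vectors $a\xi_i^{l'}$ and $a^*\xi_i^{l'}$ with $l'<l$ and $a\in S$. Take $\xi_i=\sum_l\xi^l_i$.

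(3) By (1) we may work with finitely supported vectors and elementary tensors. For interior tensor products, use
\[
\ip{m\otimes\xi\otimes n,\,bm'\otimes\xi'\otimes n'}=\ip{n,\ip{\xi,\ip{m,bm'}\xi'}n'}.
\]

(4) Suppose that $a$ acts compactly, and let $\eta\in X$. For suitable $R$, bounded approximants $\xi$ of $\eta$ have $a\xi$ arbitrarily small. Hence $\ip{\eta,a^*a\eta}=0$. So $a$ acts as zero, and the ideal that defines $\Oo_X$ in \cite{Kat} vanishes.
\end{proof}

In Section~\ref{sec:morita} we will meet \emph{graded} correspondences $X=\bigoplus_{n\ge1}X_n$, for which $\gamma_z(t(\xi))=z^nt(\xi)$ when $\xi\in X_n$. Unless a grading is mentioned, $X=X_1$. The Fock module inherits a grading whose parts of degrees $0$ and $1$ are $A$ and $X_1$. Write $D_n$ for the spectral subspaces of $D=\Tt_X$. Then $\EE$ is a homomorphism on $D_0$, and
\begin{equation}\label{eq:I}
I:=D_0\cap\ker\EE=\overline{\operatorname{span}}\bigcup_{n\ge1}D_nD_n^*.
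\end{equation}
Indeed, $I$ is the closed span of the monomials with $\deg x=\deg y\ge1$, and $D_n^*$ kills $A\subseteq\Ff(X)$ for $n\geq 1$. So an equivariant isomorphism $\Phi\colon\Tt_X\to\Tt_Y$ \emph{induces} an isomorphism $\alpha\colon A\to B$ with $\alpha\circ\EE=\EE\circ\Phi$ on $D_0$.

\begin{prp}\label{prp:rec}
Let $X$ and $Y$ be graded correspondences, let $\Phi\colon\Tt_X\to\Tt_Y$ be an equivariant isomorphism, and identify $A$ with $B$ by the induced isomorphism. Then $Z\ll X_1$ if and only if $Z\ll Y_1$, for every $Z$. In particular, if $X_1$ and $Y_1$ are amplified, they are weakly equivalent.
\end{prp}

\begin{proof}
Each $d\in D_1$ acts on $A\subseteq\Ff(X)$ by $a\mapsto q(d)a$ for a unique $q(d)\in X_1$. We have $q(t(\xi))=\xi$ and $\ip{q(d),q(d')}=\EE(d^*d')$. The same holds for $Y$, so $Uq(d)=q(\Phi(d))$ defines a unitary $U\colon X_1\to Y_1$ of right Hilbert modules.

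An invariant element $b\in\Tt_Y$ acts on $Y_1\subseteq\Ff(Y)$ as $\EE(b)$ plus a compact operator, as one sees on monomials. Hence for $a\in A$ there is $k_a\in\Kk(Y_1)$ with
\[
U(a\xi)=q\big(\Phi(a)\Phi(t(\xi))\big)=aU\xi+k_aU\xi\qquad(\xi\in X_1).
\]
A compact operator is small on bounded vectors that are almost orthogonal to a suitable finite set. So the operators $k_a$ do not affect~\eqref{eq:amp}.
\end{proof}

The converse depends on the next lemma.

\begin{lem}\label{lem:rot}
Let $Z=X\oplus Y$. Let $(\rho,t)$ and $(\rho,t')$ be representations of $Z$ and $Y$ in a $C^*$-algebra $D$, with $t(Z)^*t'(Y)=0$. Given finite sets $S\subseteq A$ and $R\subseteq Z$, and $\varepsilon>0$, there is a unitary $u\in\widetilde D$ such that
\[
\|u\rho(a)u^*-\rho(a)\|<\varepsilon\quad\text{and}\quad
\|ut(\xi+\eta)u^*-t(\xi)-t'(\eta)\|<\varepsilon
\]
for $a\in S$ and $\xi+\eta\in R$, where $\xi\in X$ and $\eta\in Y$. It can be taken to be a product of exponentials of skew-adjoint elements of the $C^*$-algebra generated by
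\begin{equation}\label{eq:words}
\{t(x)t'(\eta)t(\eta')^*t(x')^*: j\ge0,\ x,x'\in Z^{\otimes j},\ \eta,\eta'\in Y\}.
\end{equation}
\end{lem}

\begin{proof}
Represent $\widetilde D$ faithfully and unitally on a Hilbert space $H$. For $j\ge1$ let $W_j=Z^{\otimes(j-1)}\otimes Y$, and define isometries $T_j,T'_j\colon W_j\otimes_\rho H\to H$ by
\[
T_j(x\otimes\eta\otimes h)=t(x)t(\eta)h,\qquad T'_j(x\otimes\eta\otimes h)=t(x)t'(\eta)h.
\]
Comparing $j$th factors gives
\begin{equation}\label{eq:orth}
T_k^*T'_j=0=T_k'^*T'_j\qquad(k>j).
\end{equation}
For $\zeta\in Z$, let $\ell_\zeta\colon W_j\to W_{j+1}$ be $w\mapsto\zeta\otimes w$. Then
\begin{equation}\label{eq:shift}
\begin{gathered}
\rho(a)T_j=T_j(a\otimes1),\qquad t(\zeta)T_j=T_{j+1}(\ell_\zeta\otimes1),\\
t(\zeta)^*T_{j+1}=T_j(\ell_\zeta^*\otimes1),
\end{gathered}
\end{equation}
and likewise with $T'$ in place of $T$.

Fix $N$. Let $c$ run through an approximate identity of $\Kk(W_1\oplus\dots\oplus W_N)$ that is quasicentral for the adjointable operators \cite{Arv}, and let $c_j\in\Kk(W_j)$ be its diagonal entries. Put
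\[
b_j=T'_j(c_j\otimes1)T_j^*\quad\text{and}\quad h_j=b_j-b_j^*.
\]
Each $b_j$ is a contraction in the closed span of \eqref{eq:words}. Write $\approx$ for equality up to an error that tends to zero along the approximate identity. We have $c_ja\approx ac_j$ and $c_{j+1}\ell_\zeta\approx\ell_\zeta c_j$, so \eqref{eq:shift} gives
\begin{equation}\label{eq:h}
h_j\rho(a)\approx\rho(a)h_j\quad(j\le N),\qquad h_{j+1}t(\zeta)\approx t(\zeta)h_j\quad(j<N).
\end{equation}
For $\xi\in X$ and $\eta\in Y$ we have $h_1t(\xi)=0$, $h_1t(\eta)=t'(c_1\eta)$ and $h_1t'(\eta)=-t(c_1\eta)$. Since $c_1\eta\approx\eta$,
\begin{equation}\label{eq:first}
e^{\pi h_1/2}\,t(\xi+\eta)\approx t(\xi)+t'(\eta).
\end{equation}

For $\theta\in\mathbb{R}^N$ let $U(\theta)=e^{\theta_1h_1}\cdots e^{\theta_Nh_N}$. We claim that
\begin{equation}\label{eq:l2}
\|U(\theta)-U(\theta')\|\le2\|\theta-\theta'\|_2 .
\end{equation}
Put $V_j=e^{\theta_{j+1}h_{j+1}}\cdots e^{\theta_Nh_N}$. The derivative of $U$ in the direction $\beta$ is $U(\theta)\sum_j\beta_jV_j^*h_jV_j$. By \eqref{eq:orth}, $h_kT'_j=0$ for $k>j$, so $V_j^*T'_j=T'_j$. Hence the contraction $V_j^*b_jV_j$ has range inside that of $T'_j$. These ranges are mutually orthogonal, so $\|\sum_j\beta_jV_j^*b_jV_j\|\le\|\beta\|_2$. This proves \eqref{eq:l2}.

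Now let $\theta_j=\frac\pi2(1-\frac{j-1}N)$, $\theta'=(\theta_2,\dots,\theta_N,0)$ and $u=U(\theta)$. By \eqref{eq:h} and \eqref{eq:first}, $u\rho(a)\approx\rho(a)u$ and
\[
u\,t(\xi+\eta)\approx e^{\pi h_1/2}\,t(\xi+\eta)\,U(\theta')\approx(t(\xi)+t'(\eta))\,U(\theta').
\]
By \eqref{eq:l2}, $\|U(\theta')-u\|\le\pi/\sqrt N$ for every $c$. So it suffices to choose first $N$ and then $c$ large enough.
\end{proof}

\begin{thm}\label{thm:absorb}
Let $X,Y$ be any correspondences over $A$ with $Y\ll X$. Then there is an equivariant isomorphism $\Tt_X\to\Tt_{X\oplus Y}$ that induces $\id_A$.
\end{thm}

\begin{proof}
Let $D=\Tt_{X\oplus Y}$, regarded as a subalgebra of $D_\infty=\ell^\infty(D)/c_0(D)$, and let $I\subseteq D$ be as in \eqref{eq:I}. By Lemma~\ref{lem:basic}(1) and separability, we can choose, for $\eta$ in a countable dense subset of $Y$, bounded sequences $(\eta_k)$ in $X$ with
\[
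\ip{\eta_k,a\eta'_k}\to\ip{\eta,a\eta'}\quad(a\in\widetilde A),\qquad\ip{\xi,\eta_k}\to0\quad(\xi\in X).
\]
Let $t'(\eta)\in(\Tt_X)_\infty$ be the class of $(t(\eta_k))$. Then $t'(\eta)^*at'(\eta')=\ip{\eta,a\eta'}$ for $a\in\widetilde A$, so $t'$ extends isometrically to $Y$. Expanding $y^*y$ for $y=t'(a\eta+\eta')-at'(\eta)-t'(\eta')$ shows that $(\id_A,t')$ is a representation. Also $t(X\oplus Y)^*t'(Y)=0$. So there is a homomorphism $\Theta\colon D\to(\Tt_X)_\infty$ that fixes $\Tt_X$ and sends $t(\eta)$ to $t'(\eta)$.

By Lemma~\ref{lem:rot} applied in $D_\infty$, the map $\Theta$ is a pointwise limit of maps $\Ad u$. The elements \eqref{eq:words} lie in the image of $\ell^\infty(I)$, so each $u$ lifts to a sequence of unitaries in $1+I$. Taking a late term, we obtain the following. Given finite subsets of $\Tt_X$ and of $D$, some unitary in $1+I$ almost commutes with the first and conjugates the second almost into $\Tt_X$, to any given accuracy.

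Let $(x_k)$ and $(d_k)$ be dense sequences in $\Tt_X$ and $D$. Inductively choose unitaries $u_n\in1+I$ and elements $x_{k,n}\in\Tt_X$, $k\le n$, such that, with $w_n=u_n\cdots u_1$,
\[
\|w_nd_kw_n^*-x_{k,n}\|<2^{-n}\quad\text{and}\quad\|u_n^*xu_n-x\|<2^{-n}
\]
for $x\in\{x_k:k\le n\}\cup\{x_{k,m}:k\le m<n\}$. Then $\Psi(x)=\lim_nw_n^*xw_n$ defines an isometric equivariant homomorphism $\Tt_X\to D$ with $\Psi(a)-a\in I$ for $a\in A$. It is onto, because $\|\Psi(x_{k,n})-d_k\|<2^{1-n}$.
\end{proof}

We will use the following theorem of Kirchberg and R{\o}rdam \cite[Proposition~4.2]{KR}, in the form of \cite[Theorem~2.5]{Gabe}. Let $A$ be nuclear, and let $\Cc$ be a point-norm closed convex cone of completely positive maps $A\to B$. Suppose that with each $\omega$, the cone contains $b^*\omega(\cdot)b$ and $\sum_{i,j}b_i^*\omega(a_i^*\cdot a_j)b_j$ for all $a_i\in A$ and $b,b_i\in B$. Then a completely positive map $\omega'$ lies in $\Cc$ provided that, for each $a\ge0$, the ideal generated by $\{\omega(a):\omega\in\Cc\}$ contains $\omega'(a)$.

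\begin{cor}\label{cor:nuc}
If $A$ is nuclear, then $Y\prec X$ if and only if $Y_*(J)\subseteq X_*(J)$ for every ideal $J$ of $A$.
\end{cor}

\begin{proof}
Necessity is clear. For sufficiency, fix $n$, and let $\Cc$ be the closure of the set of maps $a\mapsto(\ip{\xi_i,a\xi_j})\in M_n(A)$ given by rows $\xi\in(X^\infty)^n$. The operations above correspond to passing from $\xi$ to $\xi b$ and to $\sum_la_l\xi b_l$, so they preserve $\Cc$. If $a\ge0$ generates $J$, then by polarisation $\{\omega(a):\omega\in\Cc\}$ generates $M_n(X_*(J))$. This ideal contains $(\ip{\eta_i,a\eta_j})$ for every $\eta\in Y^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
We show more precisely that \emph{the isomorphisms $A\to B$ induced by equivariant isomorphisms $\Tt_X\to\Tt_Y$ are exactly the weak isomorphisms}. One direction is Proposition~\ref{prp:rec}. For the other, identify $A$ with $B$ by a weak isomorphism. Lemma~\ref{lem:basic}(2) gives $Y\ll X$ and $X\ll Y$. So Theorem~\ref{thm:absorb} gives equivariant isomorphisms $\Tt_X\cong\Tt_{X\oplus Y}\cong\Tt_Y$ inducing the identity. The statement about (3) follows from Corollary~\ref{cor:nuc}.
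\end{proof}

\section{Morita equivalence determines a correspondence up to a shear}\label{sec:morita}

In this section we prove Theorem~\ref{thmB} and draw its consequences for graphs. We call a graded correspondence amplified if each $X_n$ is amplified.

\subsection{Ideals of the crossed product}

\begin{lem}\label{lem:inner}
Let $X$ be graded and amplified, and let $D=\Tt_X$. Then $\EE$ is a point-norm limit of maps $d\mapsto v^*dv+w^*dw$ with $v,w\in\widetilde{D_0}$.
\end{lem}

\begin{proof}
We will have $\|v\|,\|w\|\le2$, so it suffices to treat finitely many monomials. Take an approximate identity $(e)$ of $\Kk(X)$ that is quasicentral for $A$. After averaging over $\TT$, it preserves degrees. Put $w=(1-\psi(e)^2)^{1/2}$. Then $wt(\xi)\to0$ for $\xi\in X$, and $waw+\psi(e)a\psi(e)\to a$ for $a\in A$.

Fix a large $e$, and approximate it by $\sum_l\theta_{\eta_l,\zeta_l}$, where $\eta_l$ and $\zeta_l$ are homogeneous of equal degree. Choose approximants $\xi_l$ of the $\eta_l$ as in \eqref{eq:amp}, of the same degrees, and put $v=\sum_lt(\xi_l)t(\zeta_l)^*$. We can arrange that $v^*av$ is close to $\psi(e)a\psi(e)$ for finitely many given $a\in\widetilde A$, including $1$, and that $v^*t(\xi)$ is small for finitely many given $\xi$. Then $v^*dv+wdw$ is close to $d$ for the given monomials in $A$, and is small for the others.
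\end{proof}

Let $C=\bigoplus_{k\in\ZZ}C_k$ be a direct sum of $C^*$-algebras, and let $1_k\in M(C)$ be the projection onto $C_k$. A correspondence $Z$ over $C$ has \emph{step} $j$ if $1_kZ=Z1_{k+j}$ for all $k$. Every $Z$ is the direct sum of its parts $Z^j=\bigoplus_k1_kZ1_{k+j}$. The unitaries
\begin{equation}\label{eq:u}
u_z=\sum_kz^{-k}1_k\in M(\Tt_Z)\qquad(z\in\TT)
\end{equation}
commute with $C$ and satisfy $u_zt(\zeta)u_z^*=z^jt(\zeta)$ for $\zeta\in Z^j$. The next result is a case of Katsura's description of gauge-invariant ideals \cite{Kat2}; here is a short proof.

\begin{prp}\label{prp:ideals}
Let $P$ be amplified and of step $1$ or $-1$. Then $\Jj\mapsto\Jj\cap C$ is a lattice isomorphism from the ideals of $\Tt_P$ onto the ideals $J$ of $C$ with $P_*(J)\subseteq J$, and $\Jj\cap C$ generates $\Jj$.
\end{prp}

\begin{proof}
The ideal $J=\Jj\cap C$ satisfies $P_*(J)\subseteq J$, since $\ip{\xi,c\eta}=t(\xi)^*ct(\eta)$. Conversely, given such a $J$, the kernel of the action of $\Tt_P$ on $\Ff(P)/\Ff(P)J$ meets $C$ in $J$.

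It remains to show that $\Jj$ equals the ideal $\Jj'$ generated by $\Jj\cap C$. By \eqref{eq:u}, $\Jj$ is gauge invariant, so it is generated by its invariant elements. The fixed-point algebra is the inductive limit of the $C^*$-algebras
\[
F_r=\overline{\operatorname{span}}\{t(x)t(y)^*:x,y\in P^{\otimes j},\ j\le r\}.
\]
So it suffices to show that $\Jj\cap F_r\subseteq\Jj'$, which is clear for $r=0$. Let $d\in\Jj\cap F_r$ with $r\ge1$. Lemma~\ref{lem:inner} gives $\EE(d)\in\Jj\cap C$. For $d'=d-\EE(d)$, each $t(\xi)^*d't(\eta)$ lies in $\Jj\cap F_{r-1}$, hence by induction in $\Jj'$. If $(e)$ is an approximate identity of $\Kk(P)$, then $d'=\lim\psi(e)d'\psi(e)\in\Jj'$.
\end{proof}

For $P$ of step $1$, let $\Tt_P^{\ge k}$ be the ideal that meets $C$ in $\bigoplus_{l\ge k}C_l$. For $Q$ of step $-1$, define $\Tt_Q^{\le k}$ similarly.

For a circle action on a $C^*$-algebra $D$, we use the standard model
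\[
\widehat D=\overline{\operatorname{span}}\{d\otimes e_{m,n}:d\in D_{n-m}\}\subseteq D\otimes\Kk(\ell^2(\ZZ))
\]
of $D\rtimes\TT$, with dual automorphism $\tau(d\otimes e_{m,n})=d\otimes e_{m+1,n+1}$. We identify $K_0^\TT(D)$ with the ordered group $K_0(\widehat D)$, with $x$ acting by $\tau$; see \cite[Theorem~3.1]{ERS}.

Let $D=\Tt_X$, with $X$ graded and amplified. For an ideal $\Jj$ of $\widehat D$, put
\begin{equation}\label{eq:Jn}
\Jj(n):=\{a\in A:a\otimes e_{n,n}\in\Jj\}=\EE\big(\{d\in D_0:d\otimes e_{n,n}\in\Jj\}\big);
\end{equation}
the equality follows from Lemma~\ref{lem:inner}. Let $G_X$ be the ideal generated by $A\otimes e_{0,0}$, or equivalently by $D_0\otimes e_{0,0}$, and let $L_X=\overline{\sum_{n\ge0}\tau^nG_X}$. By \eqref{eq:I}, the $(0,0)$ corner of $\tau L_X$ is $I$. Together with \eqref{eq:Jn}, this gives three facts.
\begin{itemize}
\item[(a)] $L_X(n)$ is $A$ for $n\ge0$, and is $0$ for $n<0$.
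\item[(b)] $A=D_0/I$ is a full corner of $L_X/\tau L_X$, and it meets the image of $\tau^{-n}\Jj\cap L_X$ in $\Jj(n)$.
\item[(c)] $G_X$ is the smallest ideal $\Jj$ with $\Jj+\tau L_X\supseteq L_X$.
\end{itemize}

Suppose now that $X=X_1$. Then $\widehat D$ is generated by the representation of an amplified step $1$ correspondence $\bigoplus_\ZZ X$ over $\bigoplus_\ZZ A$ that is given on the $n$th summands by $a\mapsto a\otimes e_{n,n}$ and $\xi\mapsto t(\xi)\otimes e_{n,n+1}$. It is injective on the coefficients. So by Proposition~\ref{prp:ideals} it identifies $\widehat D$ with the Toeplitz algebra, and we obtain:
\begin{itemize}
\item[(d)] $\Jj\mapsto(\Jj(n))_n$ is a lattice isomorphism onto the sequences of ideals with $X_*(J_n)\subseteq J_{n+1}$, and the sets $\Jj(n)\otimes e_{n,n}$ generate $\Jj$.
\end{itemize}

If moreover $A$ is AF, then so is $\widehat D$. Indeed, each $\Kk(X^{\otimes j})$ is Morita equivalent to an ideal of $A$, and $D_0$ is an inductive limit of iterated extensions of these algebras. So $D_0$ is AF, and $\widehat D$ is the closed sum of the ideals $\tau^nG_X$, each Morita equivalent to $D_0$. Here and below we use the permanence properties, ideal theory and Elliott classification of AF algebras \cite{Eff}.

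Two circle actions are \emph{equivariantly Morita equivalent} if they are the corners $p\Ll p$ and $p'\Ll p'$ of a circle action on a $C^*$-algebra $\Ll$, for complementary full invariant projections $p,p'\in M(\Ll)$. To treat both parts of Theorem~\ref{thmB} together, we define an \emph{equivalence} from $\Tt_X$ to $\Tt_Y$ to be either
\begin{itemize}
\item[(M)] an equivariant Morita equivalence; or
\item[(K)] an isomorphism $K_0^\TT(\Tt_X)\to K_0^\TT(\Tt_Y)$ of ordered $\ZZ[x,x^{-1}]$-modules, where both crossed products are AF.
\end{itemize}
An equivalence induces an isomorphism $\Lambda$ between the ideal lattices of the crossed products that commutes with $\tau$. For $\Jj'\subseteq\Jj$, it also gives a stable isomorphism of $\Jj/\Jj'$ with $\Lambda\Jj/\Lambda\Jj'$ that acts on ideals by $\Lambda$. In case (M) this holds because the crossed products are full corners of $\widehat\Ll$; see \cite{Br}. In case (K) it follows from the correspondence between ideals and order ideals, and Elliott's theorem. Equivalences of either type can be inverted, and composed with those of type~(M).

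\begin{prp}\label{prp:compare}
Let $X$ and $Y$ be graded and amplified, and suppose that an equivalence from $\Tt_X$ to $\Tt_Y$ has $\Lambda L_X=L_Y$. Then there is a stable weak isomorphism $\alpha$ from $(A,X_1)$ to $(B,Y_1)$ such that
\begin{equation}\label{eq:track}
\alpha(\Jj(n)\otimes\Kk)=(\Lambda\Jj)(n)\otimes\Kk\qquad\text{for all $\Jj$ and $n$.}
\end{equation}
\end{prp}

\begin{proof}
Consider case (M). By (c), $\Lambda G_X=G_Y$. Compressing $\widehat\Ll$ by $1\otimes e_{0,0}$, we see that $p\Ll_0p$ and $p'\Ll_0p'$ generate the same ideal of $\Ll_0$. So $p$ and $p'$ are full in $\Ll_0$. By \cite[Lemma~2.5]{Br} there is $w\in M(\Ll_0\otimes\Kk)\subseteq M(\Ll\otimes\Kk)$ with $w^*w=p\otimes1$ and $ww^*=p'\otimes1$. Then $\Ad w$ is an equivariant isomorphism $\Tt_{X\otimes\Kk}\to\Tt_{Y\otimes\Kk}$. It acts on ideals of the crossed products by $\Lambda$, since $w$ defines a multiplier of $\widehat\Ll\otimes\Kk$. Proposition~\ref{prp:rec} and \eqref{eq:Jn} give the result.

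In case (K), fact (b) shows that $A$ and $B$ are AF, and gives an isomorphism $\alpha$ satisfying \eqref{eq:track}. We claim that $(X_1)_*(J)$ is the smallest ideal of the form $\Jj(1)$ with $\Jj(0)\supseteq J$. Conjugating by the elements $t(\xi)\otimes e_{0,1}$ shows that each such $\Jj(1)$ contains it. If $\Jj$ is generated by $J\otimes e_{0,0}$, then $\Jj(1)$ is the closed span of $\EE(D_1^*JD_1)=\ip{X_1,JX_1}$. This proves the claim. So $\alpha$ intertwines $(X_1\otimes\Kk)_*$ and $(Y_1\otimes\Kk)_*$, and Corollary~\ref{cor:nuc} applies.
\end{proof}

\begin{cor}\label{cor:scale}
Let $X,Y$ be amplified correspondences over AF algebras. Then $(\Tt_X,\gamma)\cong(\Tt_Y,\gamma)$ if and only if some isomorphism $K_0^\TT(\Tt_X)\to K_0^\TT(\Tt_Y)$ of ordered modules carries the set of classes of invariant projections of $\Tt_X$ onto that of $\Tt_Y$.
\end{cor}

\begin{proof}
Necessity is clear. Such an isomorphism has $\Lambda G_X=G_Y$, so $\Lambda L_X=L_Y$. The classes in question map onto the scale of $A$ in $K_0(L_X/\tau L_X)=K_0(A)$. So in case (K) above, Elliott's theorem provides an isomorphism $A\to B$ without stabilising. It intertwines $X_*$ and $Y_*$, and Theorem~\ref{thmA} applies.
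\end{proof}

\subsection{Shears}

For correspondences $P$ and $Z$ over $C$, define a correspondence over $\Tt_P$ by
\[
\Ind_P(Z)=\Ff(P)\otimes_CZ\otimes_C\Tt_P .
\]
It is amplified if $Z$ is, by Lemma~\ref{lem:basic}(3).

\begin{lem}\label{lem:ind}
There is an isomorphism $\Tt_{\Ind_P(Z)}\cong\Tt_{P\oplus Z}$ that is the identity on $\Tt_P$ and sends $t(x\otimes\zeta\otimes d)$ to $t(x)t(\zeta)d$.
\end{lem}

\begin{proof}
In $\Tt_{P\oplus Z}$ we have $t(\zeta)^*dt(\zeta')=\ip{\zeta,\EE(d)\zeta'}$ and $\EE(t(x)^*dt(x'))=\ip{x,dx'}$ for $d\in\Tt_P$. So the formula defines a representation of $\Ind_P(Z)$. Conversely, the subspace $Z=C\otimes_CZ\otimes_CC$ of $\Ind_P(Z)$ gives a representation of $Z$ in $\Tt_{\Ind_P(Z)}$. It is orthogonal to that of $P$, because $t(P)^*$ kills $C\subseteq\Ff(P)$. So we get a representation of $P\oplus Z$. The two resulting homomorphisms are mutually inverse on generators.
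\end{proof}

\begin{dfn}\label{dfn:shear}
We say that $(A,X)$ and $(B,Y)$ \emph{differ by a shear} if there are amplified correspondences $P,W,Q$ of steps $1,0,-1$ over some $C=\bigoplus_{k\in\ZZ}C_k$ such that $(A,X)$ and $(B,Y)$ are stably weakly isomorphic, respectively, to
\[
\big(\Tt_P,\Ind_P(W\oplus Q)\big)\quad\text{and}\quad\big(\Tt_Q,\Ind_Q(P\oplus W)\big).
\]
\end{dfn}

\begin{lem}\label{lem:induced}
Let $P$ be amplified and of step $1$. Every correspondence $X$ over $\Tt_P$ is weakly equivalent to $\Ind_P(Z)$, where $Z$ is $X\otimes_{\Tt_P}\Ff(P)$ regarded as a correspondence over $C$.
\end{lem}

\begin{proof}
Put $N=\Ff(P)\otimes_C\Tt_P$. Then $\Ind_P(Z)=N\otimes X\otimes N$, so it suffices to show that $N$ is weakly equivalent to the identity correspondence $\Tt_P$.

The coefficients of vectors $x_i\otimes b_i\in N$ are $d\mapsto b_i^*\EE(t(x_i)^*dt(x_j))b_j$. With $v,w$ as in Lemma~\ref{lem:inner}, they are approximated by those of the vectors $(t(x_i)vb_i,\,t(x_i)wb_i)\in\Tt_P\oplus\Tt_P$. So $N\prec\Tt_P$.

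Let $\Cc$ be the point-norm closure of the maps $d\mapsto\ip{\nu,d\nu}$ with $\nu\in N^\infty$. It is closed under sums, and under conjugation by elements of $\widetilde{\Tt_P}$. To prove $\Tt_P\prec N$ it suffices to show that $\id\in\Cc$, since the vectors $\nu b_i$ then serve for any $b_i\in\Tt_P$.

Say that a monomial $t(x)t(y)^*$ has \emph{level} $k$ if $x,y\in\Ff(P)1_k$. The monomials that have a level span a dense subspace. The representation $c\mapsto c1_{\le m}$, $\xi\mapsto t(\xi1_{\le m})$ gives an endomorphism $r_m$ of $\Tt_P$ that fixes monomials of level at most $m$ and kills those of higher level. So $r_m$ tends pointwise to $\id$ as $m\to\infty$, and to $0$ as $m\to-\infty$. The closed span $K_m$ of the monomials of level $m$ is the range of $r_m-r_{m-1}$. It is the kernel of $r_{m-1}$ on $r_m(\Tt_P)$, and so is an ideal of $r_m(\Tt_P)$.

Since $P$ has step $1$, the maps $r_m$ and $\EE$ agree on $1_m\Tt_P1_m$. Hence $t(x)^*r_m(d)t(x')=\ip{x,dx'}$ for elementary tensors $x,x'\in\Ff(P)1_m$. So if $f=\sum_lt(x_l)t(y_l)^*$ is a sum of monomials of level $m$, then $f^*r_m(\cdot)f$ is the coefficient of $\sum_lx_l\otimes t(y_l)^*\in N$. Thus $f^*r_m(\cdot)f\in\Cc$ for all $f\in K_m$.

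Let $f$ run through an approximate identity of $K_m$ that is quasicentral in $r_m(\Tt_P)$, and put $g=(1-f^2)^{1/2}$. Then
\[
fr_m(d)f+gr_{m-1}(d)g\to r_m(d)\qquad(d\in\Tt_P).
\]
By induction, for each $l<m$ the map $r_m$ is a limit of maps $\omega+g^*r_l(\cdot)g$ with $\omega\in\Cc$ and $g$ a contraction in $\widetilde{\Tt_P}$. Letting $l\to-\infty$ gives $r_m\in\Cc$, and letting $m\to\infty$ gives $\id\in\Cc$.
\end{proof}

\begin{lem}\label{lem:regrade}
Let $P$ be amplified of step $1$, let $Z=\bigoplus_{j\ge-1}Z^j$ with each $Z^j$ amplified of step $j$, and let $X=\Ind_P(Z)$. Let $Y$ be amplified over $B$. Suppose that an equivalence from $\Tt_X$ to $\Tt_Y$ satisfies $(\Lambda^{-1}L_Y)(n)=\Tt_P^{\ge-n}$ for all $n$. Put $Q=Z^{-1}$ and $W=Z^0$. Then there is a stable weak isomorphism from $(B,Y)$ to $(\Tt_Q,\Ind_Q(P\oplus W))$ that carries $(\Lambda L_X)(n)\otimes\Kk$ to $\Tt_Q^{\le n}\otimes\Kk$ for all $n$.
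\end{lem}

\begin{proof}
Identify $D=\Tt_X$ with $\Tt_{P\oplus Z}$. The gauge action $\gamma$ of $X$ gives $P$ degree $0$ and $Z$ degree $1$. By \eqref{eq:u}, the action $\gamma'_z=\Ad u_z\circ\gamma_z$ gives $P$ degree $1$ and $Z^j$ degree $j+1$. So Lemma~\ref{lem:ind} identifies $(D,\gamma')$ with $\Tt_{Y'}$, for the graded amplified correspondence $Y'$ over $\Tt_Q$ with
\[
Y'_1=\Ind_Q(P\oplus W),\qquad Y'_n=\Ind_Q(Z^{n-1})\quad(n\ge2).
\]

The action $\Ad(\operatorname{diag}(1,u_z))\circ\gamma_z$ on $M_2(D)$ is an equivariant Morita equivalence from $\Tt_X$ to $\Tt_{Y'}$. Write $\Jj\mapsto\Jj'$ for its effect on ideals of the crossed products. Let $c\in C_k$. The matrix $y$ with $c$ in position $(2,1)$ and zeros elsewhere has degree $-k$, so $y\otimes e_{n,n-k}$ lies in the crossed product. Multiplying this element by its adjoint in both orders gives
\begin{equation}\label{eq:move}
c\in\Jj'(n)\iff c\in\Jj(n-k).
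\end{equation}

By (d), $\Lambda^{-1}L_Y$ is generated by the sets $C_k\otimes e_{m,m}$ with $m+k\ge0$. Also $L_{Y'}$ is generated by the sets $C_k\otimes e_{n,n}$ with $n\ge0$. So \eqref{eq:move} gives $(\Lambda^{-1}L_Y)'=L_{Y'}$, and Proposition~\ref{prp:compare} applies to the composite equivalence from $\Tt_Y$ to $\Tt_{Y'}$. It yields a stable weak isomorphism from $(B,Y)$ to $(\Tt_Q,Y'_1)$ that carries $(\Lambda L_X)(n)\otimes\Kk$ to $L_X'(n)\otimes\Kk$. By \eqref{eq:move} and (a), $L'_X(n)$ meets $C$ in $\bigoplus_{k\le n}C_k$. So it equals $\Tt_Q^{\le n}$, by Proposition~\ref{prp:ideals}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By the proof of Theorem~\ref{thmA} and \eqref{eq:Jn}, a stable weak isomorphism $\alpha$ of amplified correspondences gives an equivalence of type (M) satisfying \eqref{eq:track}. So we may replace either pair by a stably weakly isomorphic amplified pair, transporting the ideals $\Jj(n)$ by $\alpha$.

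Suppose (1). By Lemma~\ref{lem:ind}, both pairs in Definition~\ref{dfn:shear} have Toeplitz algebra $\Tt_{P\oplus W\oplus Q}$. Their gauge actions give $(P,W,Q)$ the degrees $(0,1,1)$ and $(1,1,0)$. These actions differ by $\Ad u_z$, so they are Morita equivalent as in the last proof. Thus (1) implies (2). For AF coefficients, (2) implies (3), and (3) is an equivalence of type (K). So we assume that an equivalence of either type is given, and prove (1).

\emph{Step 1: $A$ is stably a Toeplitz algebra.} Put $L=\Lambda L_X$, $M=\Lambda^{-1}L_Y$ and $B_k=L(k)$. Since $\tau L\subseteq L$ we have $B_{k-1}\subseteq B_k$, and (d) gives $Y_*(B_k)\subseteq B_{k+1}$. Put
\[
C_k=B_k/B_{k-1}\quad\text{and}\quad P_k=B_kY/B_kYB_k .
\]
Then $B_kY$ is a Hilbert $B_{k+1}$-module, and $P_k$ is a $C_k$--$C_{k+1}$ correspondence. So $P=\bigoplus_kP_k$ has step $1$ over $C=\bigoplus_kC_k$. It is amplified. Indeed, approximants of vectors in $B_kY$ can be moved into $B_kY$ using an approximate identity of $B_k$, as in Lemma~\ref{lem:basic}(1), and \eqref{eq:amp} passes to the quotient.

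The maps $b\mapsto b\otimes e_{k,k}$ on $B_k$ and $\eta\mapsto t(\eta)\otimes e_{k,k+1}$ on $B_kY$ descend to a representation of $P$ in $L/\tau L$ that is injective on $C$. By Proposition~\ref{prp:ideals}, it embeds $\Tt_P$ in $L/\tau L$. Since $B_kY=B_kYB_{k+1}$, the image contains the class of $bt(y)\otimes e_{k,k+j}$ for all $b\in B_k$ and $y\in Y^{\otimes j}$. So the image is the hereditary subalgebra generated by $C$, and this is full by (d). Also by (d), the image of $\tau^{-n}L_Y\cap L$ in $L/\tau L$ meets $C$ in $\bigoplus_{k\ge-n}C_k$. Hence it meets $\Tt_P$ in $\Tt_P^{\ge-n}$.

The equivalence gives a stable isomorphism of $L_X/\tau L_X$ with $L/\tau L$. By (b) and \cite{Br}, we obtain an isomorphism $A\otimes\Kk\to\Tt_P\otimes\Kk$ that carries $M(n)\otimes\Kk$ to $\Tt_P^{\ge-n}\otimes\Kk$. After tensoring $(A,X)$ and $(C,P)$ with $\Kk$, we may therefore assume that
\[
A=\Tt_P\quad\text{and}\quad M(n)=\Tt_P^{\ge-n}\quad(n\in\ZZ).
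\]

\emph{Step 2: $X$ is induced.} Let $Z=(X\otimes_{\Tt_P}\Ff(P))^\infty$, so that each $Z^j$ is amplified. Fact (d) for $M$ gives $X_*(\Tt_P^{\ge k})\subseteq\Tt_P^{\ge k-1}$. Hence $Z_*(C_k)\subseteq\EE(\Tt_P^{\ge k-1})=\bigoplus_{l\ge k-1}C_l$, using Lemma~\ref{lem:inner}. So $Z^j=0$ for $j<-1$. By Lemma~\ref{lem:induced} we may assume that $X=\Ind_P(Z)$.

\emph{Step 3: the shear.} Put $Q=Z^{-1}$ and $W=Z^0$. By Lemma~\ref{lem:regrade} we may assume that
\[
(B,Y)=\big(\Tt_Q,\Ind_Q(P\oplus W)\big)\quad\text{and}\quad L(n)=\Tt_Q^{\le n}\quad(n\in\ZZ).
\]
Reindex $C$ by $k\mapsto-k$. Then $Q,W,P$ have steps $1,0,-1$, and the inverse equivalence satisfies the hypothesis of Lemma~\ref{lem:regrade}. That lemma now shows that $(A,X)$ is stably weakly isomorphic to $(\Tt_P,\Ind_P(W\oplus Q))$. This proves (1).

For the last assertion, note that a shear with $P=Q=0$ gives a stable weak isomorphism. Conversely, a stable weak isomorphism gives such a shear with $C=C_0=A$ and $W=X$. So by symmetry it suffices to show that $\Tt_P$ has a non-maximal primitive ideal whenever $P\ne0$. Choose $k$ with $P_*(C_k)\ne0$, and a primitive ideal $\mathfrak p$ of $\Tt_P$ that does not contain $P_*(C_k)$. Then $\mathfrak p$ contains neither $C_k$ nor $C_{k+1}$. The ideal $\mathfrak p+\Tt_P^{\ge k+1}$ is strictly larger than $\mathfrak p$. It is proper, because by Proposition~\ref{prp:ideals} it meets $C_k$ in $\mathfrak p\cap C_k$.
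\end{proof}

\subsection{Graphs and topological graphs}

Over commutative algebras, all of our notions of equivalence coincide.

\begin{thm}\label{thm:comm}
Let $X$ and $Y$ be amplified correspondences over $C_0(V)$ and $C_0(V')$. The following are equivalent:
\begin{enumerate}
\item some homeomorphism $V\to V'$ intertwines $X_*$ and $Y_*$;
\item $(\Tt_X,\gamma)\cong(\Tt_Y,\gamma)$;
\item $(\Tt_X\otimes\Kk,\gamma\otimes\Ad u)\cong(\Tt_Y\otimes\Kk,\gamma\otimes\Ad v)$ for some strongly continuous unitary representations $u,v$ of $\TT$ on $\ell^2$;
\item the two gauge actions are equivariantly Morita equivalent.
\end{enumerate}
If $V$ and $V'$ are totally disconnected, these hold if and only if $K_0^\TT(\Tt_X)\cong K_0^\TT(\Tt_Y)$ as ordered $\ZZ[x,x^{-1}]$-modules.
\end{thm}

\begin{proof}
Theorem~\ref{thmA} shows that (1) implies (2), which clearly implies (3). The action $\gamma\otimes\Ad(1\oplus u)$ on $\Tt_X\otimes\Kk(\CC\oplus\ell^2)$, and its analogue for $Y$, show that (3) implies (4). Given (4), Theorem~\ref{thmB} provides a stable weak isomorphism, whose action on primitive ideals gives (1). In the totally disconnected case the coefficients are AF, and Theorem~\ref{thmB} applies again.
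\end{proof}

\begin{rmk}\label{rmk:graphs}
For a countable graph $E$, let $X(E)$ be the completion of $C_c(E^1)$ with
\[
(a\xi b)(e)=a(s(e))\xi(e)b(r(e)),\qquad\ip{\xi,\eta}(w)=\sum_{r(e)=w}\overline{\xi(e)}\eta(e).
\]
Then $C^*(E)=\Oo_{X(E)}$, and $X(E)_*$ is the map $U\mapsto r(s^{-1}(U))$ on subsets of $E^0$. If $E$ is amplified, then $X(E)\cong X(E)^\infty$ is amplified. If some $vE^1w$ is finite and nonempty, then \eqref{eq:amp} fails with $S=\{\delta_v\}$, $R=\{\delta_e:e\in vE^1w\}$ and $\eta_1\in R$.

For amplified graphs, condition (1) of Theorem~\ref{thm:comm} says that $E\cong F$. The graded $K_0$-group of the Leavitt path algebra is the ordered module $K_0^\TT(C^*(E))$, as explained in \cite[Section~2]{ERS}. So we recover the main theorem of \cite{ERS}.
\end{rmk}

\begin{rmk}\label{rmk:top}
The same formulas apply to a second-countable topological graph, with $s$ continuous and $r$ a local homeomorphism. Call $E$ amplified if $s^{-1}(U)\cap r^{-1}(w)$ is empty or infinite for every open $U$ and every vertex $w$. Then $X(E)$ is amplified, so Theorem~\ref{thm:comm} applies.

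To check this, take the $\eta_i$ and $R$ in $C_c(E^1)$. Choose finitely many $h_l\in C_c(E^0)_+$ that sum to $1$ on $s(\bigcup_i\operatorname{supp}\eta_i)$, each supported in an open set $U_l$ on which every $a\in S$ is within $\varepsilon$ of a constant $a_l$. The positive matrix $m_l=(\ip{\eta_i,h_l\eta_j})$ has compact support in $r(s^{-1}(U_l))$. Compact sets meet each fibre of $r$ in a finite set. So we can successively choose $g_{l,p}\in C_c(s^{-1}(U_l))$, $p\le n$, with $\ip{g_{l,p},g_{l,p}}=1$ on $\operatorname{supp}m_l$, and with supports disjoint from each other and from those of $R$. Put $\xi_i=\sum_{l,p}g_{l,p}(m_l^{1/2})_{p,i}$. Both $(\ip{\xi_i,a\xi_j})$ and $(\ip{\eta_i,a\eta_j})$ are then within $\varepsilon\|\sum_lm_l\|$ of $\sum_la_lm_l$.

Neither $E$ nor $X(E)$ can be recovered up to isomorphism. For a countable dense set $\Sigma\subseteq\TT$ with the discrete topology, let $E^0=\TT$, $E^1=\TT\times\Sigma$, $s(z,w)=z$ and $r(z,w)=zw$. This graph is amplified, and $r(s^{-1}(U))=\TT$ for every nonempty open $U$. So its gauge action is independent of $\Sigma$. But $X(E)$ has a nonzero vector commuting with $C(\TT)$ exactly when $1\in\Sigma$.
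\end{rmk}

\begin{rmk}\label{rmk:sharp}
The hypotheses of the main theorems are needed.

(1) Every $X$ is weakly equivalent to $X^\infty$. If $\id_A$ is induced by an equivariant isomorphism $\Tt_X\cong\Tt_{X^\infty}$, then $X\ll X$ by Proposition~\ref{prp:rec}. So the precise form of Theorem~\ref{thmA}, stated in its proof, holds for no larger class of separable correspondences.

(2) Let $C_0=C_1=\CC$ and $C_k=0$ otherwise. Let $P=\ell^2$ have step $1$, and let $W=Q=0$. Then $(\widetilde\Kk,0)$ and $(\CC^2,P)$ differ by a shear, although $\widetilde\Kk$ and $\CC^2$ are not stably isomorphic. So the last assertion of Theorem~\ref{thmB} needs its hypothesis on both algebras.

(3) Let $A$ be simple, unital and not nuclear, and represent it unitally on a separable Hilbert space $H$. Then $X=A^\infty$ and $Y=(H\otimes A)^\infty$ satisfy $X_*=Y_*$. Every coefficient map of $Y$ is nuclear, while $\id_A$ is a coefficient map of $X$. So condition (3) of Theorem~\ref{thmA} holds and condition (1) fails.
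\end{rmk}

\begin{thebibliography}{99}

\bibitem{Arv} W. Arveson, \emph{Notes on extensions of $C^*$-algebras}, Duke Math. J. \textbf{44} (1977), 329--355.

\bibitem{Berg} I. D. Berg, \emph{On approximation of normal operators by weighted shifts}, Michigan Math. J. \textbf{21} (1975), 377--383.

\bibitem{BD} B. Bilich and A. Dor-On, \emph{Graded classification of Leavitt path algebras in terms of strong shift equivalence}, arXiv:2609.11834.

\bibitem{Br} L. G. Brown, \emph{Stable isomorphism of hereditary subalgebras of $C^*$-algebras}, Pacific J. Math. \textbf{71} (1977), 335--348.

\bibitem{BLRS} N. Brownlowe, M. Laca, D. Robertson and A. Sims, \emph{Reconstructing directed graphs from generalised gauge actions on their Toeplitz algebras}, arXiv:1812.08903.

\bibitem{BT} C. Bruce and T. Takeishi, \emph{$C^*$-dynamical invariants and Toeplitz algebras of graphs}, arXiv:2103.02816.

\bibitem{DEG} A. Dor-On, S. Eilers and S. Geffen, \emph{Classification of irreversible and reversible Pimsner operator algebras}, Compos. Math. \textbf{156} (2020), 2510--2535.

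\bibitem{Eff} E. G. Effros, \emph{Dimensions and $C^*$-algebras}, CBMS Regional Conf. Ser. in Math. 46, Amer. Math. Soc., 1981.

\bibitem{ERS} S. Eilers, E. Ruiz and A. Sims, \emph{Amplified graph $C^*$-algebras II: reconstruction}, arXiv:2007.00853.

\bibitem{FNS} R. Frausino, A. C. S. Ng and A. Sims, \emph{Reconstruction of topological graphs and their Hilbert bimodules}, arXiv:2212.09195.

\bibitem{Gabe} J. Gabe, \emph{Lifting theorems for completely positive maps}, arXiv:1508.00389.

\bibitem{GJKPR} D. Gao, M. Junge, S. Kunnawalkam Elayavalli, G. Patchell and L. Robert, \emph{Selfless $C^*$-correspondences, operator valued $C^*$-probability spaces and completely positive maps}, arXiv:2607.20361.

\bibitem{Has} K. Hasegawa, \emph{Relative nuclearity for $C^*$-algebras and $KK$-equivalences of amalgamated free products}, arXiv:1503.03353.

\bibitem{HP} I. Hirshberg and N. C. Phillips, \emph{An isomorphism theorem for infinite reduced free products}, arXiv:2602.10220.

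\bibitem{Kat} T. Katsura, \emph{On $C^*$-algebras associated with $C^*$-correspondences}, J. Funct. Anal. \textbf{217} (2004), 366--401.

\bibitem{Kat2} T. Katsura, \emph{Ideal structure of $C^*$-algebras associated with $C^*$-correspondences}, Pacific J. Math. \textbf{230} (2007), 107--145.

\bibitem{KR} E. Kirchberg and M. R{\o}rdam, \emph{Purely infinite $C^*$-algebras: ideal-preserving zero homotopies}, Geom. Funct. Anal. \textbf{15} (2005), 377--415.

\bibitem{Kum} A. Kumjian, \emph{On certain Cuntz--Pimsner algebras}, arXiv:math/0108194.

\bibitem{Ror93} M. R{\o}rdam, \emph{Classification of inductive limits of Cuntz algebras}, J. Reine Angew. Math. \textbf{440} (1993), 175--200.

\bibitem{Ror} M. R{\o}rdam, \emph{Classification of nuclear, simple $C^*$-algebras}, Encyclopaedia Math. Sci. 126, Springer, 2002.

\bibitem{Vas} L. Va\v{s}, \emph{The Graded Classification Conjecture holds for graphs with disjoint cycles}, arXiv:2505.16706.

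\end{thebibliography}

\end{document}
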